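\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\kk}{{\bf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Sg}{{\mathcal S}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\bf L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{Growth and finite dimensionality of $s$-Koszul algebras}
\author{Claude}
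\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small a connected $s$-Koszul algebra with $s\ge 3$ can be, with no assumption on its global dimension. For $n$ generators and $s$ at least a constant multiple of $\log n$, we prove a gap theorem: either all words of length $s$ vanish, or the $m$-th component has dimension at least $(0.9n)^m$ for all $m$. The order $\log n$ is optimal. In this range the truncated free algebra is thus the only noetherian $s$-Koszul algebra with $n\ge2$ generators. For all $s\ge3$ and all $n$, we show that the Hilbert series of a finite dimensional connected $s$-Koszul algebra is built from two polynomials that generate the unit ideal of $\ZZ[u^{\pm1}]$. We deduce that $\kk[x]/(x^s)$ is the only such algebra that is self-injective, and the only one whose $\Ext$-algebra has subexponential growth.
\end{abstract}

\section{Introduction}

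We fix a field $\kk$ and an integer $s\ge3$. Throughout, $\Lambda=T(V)/(R)$, where $V$ is a space of finite dimension $n\ge1$ placed in degree one and $R\subset V^{\ot s}$. We call $\Lambda$ {\it truncated} if $R=V^{\ot s}$. The {\it growth rate} of $\Lambda$ is
$$\lambda=\lim_{m\to\infty}(\dim\Lambda_m)^{1/m}=\inf_{m\ge1}(\dim\Lambda_m)^{1/m}.$$
Logarithms are natural.

Berger \cite{B} introduced $s$-Koszul algebras as an analogue of Koszul algebras for relations of degree $s$. Small Koszul algebras are abundant: polynomial rings, exterior algebras and quadratic complete intersections are all Koszul. For $s\ge3$ the familiar small examples are few. They include the truncated algebras and the cubic Artin--Schelter regular algebras of dimension three.

Two lines of work address this scarcity. Marcos and Volkov \cite{MV} encode $\Lambda$ by its $s$-homogeneous triple, which is built from the Veronese ring $\Lambda^{(s)}$ and the Veronese bimodule $\Lambda^{(s,1)}$. They show that $\kk[x]$ is the only $s$-Koszul algebra with $\dim\Lambda_s=1$, and in \cite{MV2} that there is none with $\dim\Lambda_s=2$. The other line concerns finite global dimension. It was started by Kabbaj \cite{K1} and continued by Nakamura \cite{N} and by Chen and Liu \cite{CL}, under a hypothesis on the Hilbert series. Recently Kabbaj \cite{K2} proved that an $s$-Koszul Artin--Schelter regular algebra with $R\ne0$ is cubic of dimension three. These four papers use that the reciprocal of the Hilbert series is a polynomial. So they do not apply in infinite global dimension, and in particular they do not apply to finite dimensional algebras.

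Here we make no assumption on the global dimension. Our first result (Theorem \ref{growth}) says that there is an absolute constant $s_0$ such that every $s$-Koszul algebra with $s\ge\max(s_0,25\log n)$ satisfies
$$\frac{\dim\Lambda_s}{8s}\le\lambda^s\le\dim\Lambda_s,$$
and that $\lambda>0.9n$ unless $\Lambda$ is truncated. For comparison, the Golod--Shafarevich theorem \cite{GS} gives exponential growth when $\dim R$ is at most about $n^s/(es)$. For $s$-Koszul algebras in our range it is enough that $\dim R<n^s$. The bound $\lambda>0.9n$ becomes false if $25$ is replaced by $4$.

Our second result (Theorem \ref{fd}) holds for all $s\ge3$ and all $n$. If $\Lambda$ is finite dimensional and $s$-Koszul, then its Hilbert series is
$$\HH_\Lambda(t)=\sum_{k=0}^{s-1}t^k\alpha(t^s)^{s-1-k}\beta(t^s)^k$$
for polynomials $\alpha,\beta\in\ZZ[u]$ that generate the unit ideal of $\ZZ[u^{\pm1}]$. This arithmetic condition does not follow from the usual Hilbert series identity. It implies that $\Lambda\cong\kk[x]/(x^s)$ if $\Lambda$ is self-injective, or if its $\Ext$-algebra has subexponential growth (Theorem \ref{selfinj}). We also show that a finite dimensional $s$-Koszul algebra is truncated if it is distributive (Theorem \ref{distr}). We do not decide whether {\it every} finite dimensional connected $s$-Koszul algebra is truncated. The remaining case is described at the end of the paper.

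Both main results come from the homological behaviour of $\Lambda^{(s,1)}$ over $\Lambda^{(s)}$, and the idea of working with this pair is taken from \cite{MV}. The quotient of the odd and even parts of $1/\HH_\Lambda$, which we use throughout, is also central in \cite{K2}. The inequalities of Section \ref{sHilb} are suggested by the link between Koszul algebras and one-dependent processes in \cite{PP}. The decomposition into $s-1$ pieces in Section \ref{sSing} is analogous to one known for categories of $s$-complexes \cite{IKM}.

\section{$s$-Koszulity and Veronese modules}

Modules are graded right modules unless we say otherwise, and $\HH_X$ denotes the Hilbert series of $X$. Put $\chi(2j)=sj$ and $\chi(2j+1)=sj+1$. Let $W_m=V^{\ot m}$ for $m<s$ and
$$W_m=\bigcap_{i+s+j=m}V^{\ot i}\ot R\ot V^{\ot j}\quad\text{for }m\ge s.$$
The {\it Koszul complex} $\KK$ has terms $\KK_i=W_{\chi(i)}\ot\Lambda$. Its differentials are induced by the inclusions $W_{m+l}\subset W_m\ot V^{\ot l}$. The algebra $\Lambda$ is {\it $s$-Koszul} if $\KK$ is a resolution of $\kk$. This condition is left-right symmetric \cite{B}. {\it From now on $\Lambda$ is $s$-Koszul.}

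As in \cite{MV}, let $\Lambda^{(s,k)}=\bigoplus_{j\ge0}\Lambda_{sj+k}$, with $\Lambda_{sj+k}$ in degree $j$, and let $\Lambda^{(s)}=\Lambda^{(s,0)}$. Let $\Lambda^!=T(V^*)/(R^\perp)$, so that $\Lambda^!_m=W_m^*$. We write
$$B=\Lambda^{(s)},\quad L=\Lambda^{(s,1)},\quad A=(\Lambda^!)^{(s)},\quad M=(\Lambda^!)^{(s,1)},\quad F_k(u)=\HH_{\Lambda^{(s,k)}}(u).$$
A module is {\it linear} if the $j$-th term of its minimal free resolution is generated in degree $j$ for all $j$. By \cite{GMMZ}, the algebra $A$ is Koszul and the $A$-module $M$ is linear. Let $b_j=\dim\Tor_j^A(M,\kk)$, and put
$$\vp(u)=\frac{\HH_M(u)}{\HH_A(u)}=\sum_{j\ge0}(-1)^jb_ju^j.$$

\begin{lemma}\label{geom}
We have $F_k=F_0\vp^k$ for $0\le k\le s-1$, and $F_0-uF_{s-1}\vp=1/\HH_A$.
\end{lemma}
\begin{proof}
The Euler characteristic of $\KK$ gives
\begin{equation}\label{euler}
\big(\HH_A(t^s)-t\HH_M(t^s)\big)\sum_{k=0}^{s-1}t^kF_k(t^s)=1.
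\end{equation}
Sort the powers of $t$ by their residues modulo $s$. We get $\HH_AF_k=\HH_MF_{k-1}$ for $1\le k\le s-1$, and $\HH_AF_0-u\HH_MF_{s-1}=1$.
\end{proof}

\begin{lemma}\label{lin}
The $B$-module $L$ is linear, and $\dim\Tor^B_j(L,\kk)=b_j$.
\end{lemma}
\begin{proof}
The part of $\KK$ in degrees congruent to $1$ modulo $s$ is an exact complex of $B$-modules
$$0\leftarrow L\leftarrow X_0\leftarrow X_1\leftarrow\cdots,\qquad X_{2j}=W_{sj+1}\ot B,\quad X_{2j-1}=W_{sj}\ot L.$$
In the Veronese grading, $X_{2j}$ and $X_{2j-1}$ are generated in degree $j$. There is a spectral sequence $\Tor_q^B(X_p,\kk)\Rightarrow\Tor^B_{p+q}(L,\kk)$.

We show by induction on $i$ that $\Tor_i^B(L,\kk)$ vanishes in degrees greater than $i$. Let $p+q=i$. If $p=2j$, then $X_p$ is free and contributes only in degree $j\le i$. If $p=2j-1$, then $q<i$, and by induction $X_p$ contributes in degrees at most $q+j\le i$. This proves the claim.

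The $i$-th term of a minimal resolution of $L$ has no generators of degree less than $i$. Hence $L$ is linear. Its Betti numbers are then determined by $\HH_L=\HH_B\,\vp$.
\end{proof}

So the numbers $b_j$ have two meanings. We will bound them from above using $A$, and turn these bounds into information on $\Lambda$ using $B$.

\section{Hilbert series}\label{sHilb}

It is convenient to normalize dimensions. Put
$$\eta_m=\frac{\dim\Lambda_m}{n^m},\qquad\eta=\eta_s,\qquad\delta=\eta_s-\eta_{s+1},\qquad c_j=\frac{b_j}{n^{sj+1}}.$$
Then $\eta_m=1$ for $m<s$, and $\eta_{m+l}\le\eta_m\eta_l$. In particular, the sequence $\eta_m$ does not increase. Let
$$H_k(u)=\sum_{j\ge0}\eta_{sj+k}u^j,\qquad f(u)=\sum_{j\ge0}(-1)^jc_ju^j.$$
Lemma \ref{geom} gives $H_k=H_0f^k$ for $0\le k\le s-1$. In particular, $c_0=1$ and $c_1=\delta$.

\begin{lemma}\label{ineq} The following statements hold.
\begin{enumerate}
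\item $\eta_m-\eta_{m+1}\le\delta\eta_{m-s}\le\delta$ for $m\ge s$.
\item $(s-1)\delta\le\eta$ and $\eta(1-\eta)\le s\delta$.
\item If $\eta\ne0$, then $\eta\ge\frac1{(s-1)n^2}$.
\item $c_2\le\delta(\eta^2+2\delta)$.
\item $c_3\le\delta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $N_m$ be the kernel of $\Lambda_m\ot V\to\Lambda_{m+1}$. It is the image of $V^{\ot(m+1-s)}\ot R$, and its dimension is $n^{m+1}(\eta_m-\eta_{m+1})$. So left multiplication maps $\Lambda_{m-s}\ot N_s$ onto $N_m$, which gives the inequality.

2. The coefficient of $u$ in $H_k=H_0f^k$ gives
\begin{equation}\label{arith}
\eta_{s+k}=\eta-k\delta\qquad(0\le k\le s-1).
\end{equation}
Thus the first inequality says that $\eta_{2s-1}\ge0$. By part 1 we have $\eta-s\delta\le\eta_{2s}\le\eta^2$, which is the second one.

3. Choose a basis of $V$ and order words by length and then lexicographically. The normal words form a basis of $\Lambda$, and factors of normal words are normal. A word of length $2s-2$ is determined by its first and last factors of length $s$. Hence $\dim\Lambda_{2s-2}\le(\dim\Lambda_s)^2$, that is, $\eta_{2s-2}\le n^2\eta^2$. On the other hand, $\eta_{2s-2}\ge\eta/(s-1)$ by \eqref{arith} and part 2.

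4. The series $H_{s-2}-H_{s-1}=H_{s-2}(1-f)$ has nonnegative coefficients. Its coefficient of $u^2$ is $\delta\eta_{2s-2}-c_2$. By part 1, $\eta_{2s-2}\le\eta_{2s}+2\delta\le\eta^2+2\delta$.

5. By the reduced bar complex, $\Tor_3^A(M,\kk)_3$ is the common kernel of the three maps on $M_0\ot A_1\ot A_1\ot A_1$ that multiply two adjacent factors. Keeping only the first and the last map, we get
$$\Tor_3^A(M,\kk)_3\subset\Ker(M_0\ot A_1\to M_1)\ot\Ker(A_1\ot A_1\to A_2).$$
The first factor has dimension $b_1=n^{s+1}\delta$. The second has dimension $(\dim A_1)^2-\dim A_2$, which is the coefficient of $u^2$ in $1/\HH_A$. By Lemma \ref{geom} this coefficient is $n^{2s}(\eta_{2s}-\eta_{2s-1}+\delta)\le n^{2s}\delta$. So $b_3\le n^{3s+1}\delta^2$.
\end{proof}

Put $r=(n/\lambda)^s$, with $r=\infty$ if $\lambda=0$. All the series $H_k$ converge for $0\le u<r$. The series $f$ need not converge there. For a real number $0<u<r$ we therefore {\it define} $f(u)=H_1(u)/H_0(u)$. The identities $H_kH_0^{k-1}=H_1^k$ show that $H_k(u)=H_0(u)f(u)^k$ still holds for $0\le k\le s-1$.

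\begin{lemma}\label{bonf} For $0<u<r$ we have $0<f(u)\le1$ and
\begin{gather}
1-\delta u\le f(u)\le1-\delta u+c_2u^2,\label{b12}\\
f(u)\ge1-\delta u+c_2u^2-c_3u^3,\label{b3}\\
f(u)^{s-1}\ge\frac{\eta}{1+\eta u}.\label{wrap}
\end{gather}
\end{lemma}
\begin{proof}
The first assertion follows from $1\le H_1(u)\le H_0(u)$. By Lemma \ref{lin}, the series
$$(-1)^j\Big(H_1-H_0\sum_{i<j}(-1)^ic_iu^i\Big)$$
is the normalized Hilbert series of the $j$-th syzygy of $L$ over $B$. So it has nonnegative coefficients, and it converges for $u<r$. Taking $j=2,3,4$ gives \eqref{b12} and \eqref{b3}.

Since $\eta_{sj+s}\le\eta_{sj+s-1}$, we have $H_0(u)-1\le uH_{s-1}(u)=uH_0(u)f(u)^{s-1}$. Together with $H_0(u)\ge1+\eta u$, this gives \eqref{wrap}.
\end{proof}

\section{Growth}

For large $s$, inequality \eqref{wrap} keeps $f$ close to $1$. The bounds on $c_2$ and $c_3$ force $f$ to move away from $1$. The two are compatible only if $r$ is small.

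\begin{theorem}\label{growth}
There is an absolute constant $s_0$ with the following property. Let $\Lambda$ be an $s$-Koszul algebra with $n$ generators, where $s\ge\max(s_0,25\log n)$. Then
$$\frac{\dim\Lambda_s}{8s}\le\lambda^s\le\dim\Lambda_s.$$
If $\Lambda$ is not truncated, then $\lambda^s\ge n^{s-2}/(8s^2)$ and $\lambda>0.9n$. In particular, $\dim\Lambda_m\ge(0.9n)^m$ for all $m$.
\end{theorem}
\begin{proof}
We take $s_0=10^8$ and make no attempt to optimize it. The upper bound holds by the definition of $\lambda$. The lower bound is trivial if $\eta=0$. For $\eta>0$ it says that $r\le8s/\eta$. Suppose, to the contrary, that $\eta>0$ and $r>8s/\eta$.

{\it Step 1. Either $\eta\le2s\delta$ or $s\delta>1/8$.}

If $\eta\le1/2$, then $\eta\le2s\delta$ by Lemma \ref{ineq}(2). It remains to exclude the case where $\eta>1/2$ and $s\delta\le1/8$. This is an argument of Golod--Shafarevich type. In this case $1-\eta\le1/4$ by Lemma \ref{ineq}(2). By Lemma \ref{ineq}(1), for $0<u<r$,
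$$H_{s-1}(u)-\frac{H_0(u)-1}{u}=\sum_{j\ge0}(\eta_{sj+s-1}-\eta_{sj+s})u^j\le1-\eta+\delta uH_{s-1}(u).$$
Take $u=2$ and use the lower bound in \eqref{b12}. We obtain
$$H_0(2)-\tfrac12\ge2(1-2\delta)H_{s-1}(2)\ge2(1-2\delta)^sH_0(2)\ge\tfrac32H_0(2),$$
which is impossible.

In both cases of Step 1 we have $\eta\le8s\delta$. Hence $\delta>0$ and $r>1/\delta$.

{\it Step 2. If $\kappa\ge2$ and $c_2\le\kappa\delta^2$, then}
\begin{equation}\label{key}
s-1<4\kappa\log(1/\delta).
\end{equation}

Take $u=1/(2\kappa\delta)<r$. By \eqref{b12}, $f(u)\le1-1/(4\kappa)$. We have $u\le1/(4\delta)$, and $\eta\ge2\delta$ by Lemma \ref{ineq}(2). So $u+1/\eta<1/\delta$, and \eqref{wrap} gives
$$\delta<f(u)^{s-1}\le e^{-(s-1)/(4\kappa)}.$$

{\it Step 3. We have $c_2\le3s^{2/3}\delta^2$. If $\delta<1/(4s^2)$, then $c_2\le3\delta^2$.}

Take $u=\delta^{-1/2}<r$. By \eqref{b3}, the inequality $f(u)\le1$, and Lemma \ref{ineq}(5),
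$$c_2\le\frac\delta u+c_3u\le2\delta^{3/2}.$$
If $s\delta>1/8$, this gives $c_2/\delta^2\le2\sqrt{8s}\le3s^{2/3}$, and $\delta<1/(4s^2)$ does not occur. Otherwise $\eta\le2s\delta$, and Lemma \ref{ineq}(4) gives $c_2/\delta^2\le2+4s^2\delta$. This proves the second assertion. Since $\min(a,b)\le(ab^2)^{1/3}$ for positive $a,b$, we also get
$$\frac{c_2}{\delta^2}\le2+\min\big(4s^2\delta,\,2\delta^{-1/2}\big)\le2+(16s^2)^{1/3}\le3s^{2/3}.$$

{\it Step 4. Conclusion.}

If $\delta\ge1/(4s^2)$, then \eqref{key} with $\kappa=3s^{2/3}$ gives $s-1<12s^{2/3}\log(4s^2)$. This is false for $s=10^8$, where $s^{1/3}>464$ and $12\log(4s^2)<459$. It remains false for larger $s$.

If $\delta<1/(4s^2)$, then $\eta\le2s\delta$, so $1/\delta\le2s^2n^2$ by Lemma \ref{ineq}(3). Now \eqref{key} with $\kappa=3$ gives
$$s-1<12\log(2s^2)+24\log n\le12\log(2s^2)+\tfrac{24}{25}s.$$
This is also false for $s\ge10^8$. The lower bound is proved.

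If $\Lambda$ is not truncated, then $\dim\Lambda_s\ge n^{s-2}/s$ by Lemma \ref{ineq}(3). Therefore $\lambda^s\ge n^{s-2}/(8s^2)$, and $\lambda/n\ge e^{-2/25}(8s^2)^{-1/s}>0.9$.
\end{proof}

\begin{coro}\label{noeth}
Let $n\ge2$ and $s\ge\max(s_0,25\log n)$. For an $s$-Koszul algebra $\Lambda$ with $n$ generators, the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ is truncated.
\item $\Lambda$ is finite dimensional.
\item $\Lambda$ is left or right noetherian.
\item $\Lambda$ has subexponential growth, that is, $\lambda\le1$.
\end{enumerate}
\end{coro}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ are clear. A locally finite nonnegatively graded one-sided noetherian algebra has subexponential growth \cite{SZ}, so $3\Rightarrow4$. Theorem \ref{growth} gives $4\Rightarrow1$.
\end{proof}

\section{The singularity category}\label{sSing}

In this section and the next, $s\ge3$ and $n\ge1$ are arbitrary, and $\Lambda$ is finite dimensional with top degree $d$. Our aim here is to show that the graded singularity category of $\Lambda$ consists of $s-1$ equivalent pieces.

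In this section $B$ carries the grading inherited from $\Lambda$. Complexes are indexed homologically. We write $[1]$ for the suspension and $\la a\ra$ for the shift of the internal grading by $a$, so that $\kk\la a\ra$ lies in degree $a$. Congruences are modulo $s$.

Let $\DD$ be the derived category of graded $\Lambda$-modules. Let $\DD^b\subset\DD$ consist of the complexes with finite dimensional total homology. The {\it singularity category} $\Sg$ is the Verdier quotient of $\DD^b$ by the perfect complexes. Hilbert series identify $K_0(\DD^b)$ with $\ZZ[t^{\pm1}]$, where $t$ acts as $\la1\ra$. Hence
\begin{equation}\label{K0}
K_0(\Sg)=\ZZ[t^{\pm1}]/(\HH_\Lambda).
\end{equation}

Idempotents split in $\Sg$. For ungraded Artin algebras this is due to Chen \cite{Ch}, and the argument carries over as follows. Every object of $\Sg$ is a suspension of a finite dimensional module $X$. Its endomorphism ring is the direct limit of the stable endomorphism rings of the syzygies $\Omega^mX$ \cite{KV}. So an idempotent comes from a stable idempotent of some $\Omega^mX$. This lifts to an idempotent of the finite dimensional algebra ${\rm End}(\Omega^mX)$, which splits.

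Let $\KK_{<m}\subset\KK$ be the subcomplex formed by the terms $\KK_i$ with $i<m$. Put $Y_m=\KK/\KK_{<m}$. The natural morphism $\iota_m:\kk\cong\KK\to Y_m$ is invertible in $\Sg$.

\begin{lemma}\label{steep}
Let $X$ be a perfect complex, or let $X=N\lot_B\Lambda$ for a bounded complex $N$ of finite dimensional $B$-modules. Then $\Hom_\DD(X,Y_m)=0$ for all large $m$.
\end{lemma}
\begin{proof}
The complex $Y_m$ is quasi-isomorphic to a quotient module of $\KK_m$ placed in homological degree $m$. This settles the case of a perfect complex. It also shows that the homology of $Y_m$ lies in internal degrees at most $\chi(m)+d\le sm/2+d$.

In the second case we may assume that $N=\kk\la a\ra[i]$. The $p$-th term of the minimal $B$-resolution of $\kk$ is generated in degrees at least $sp$. So $X$ is represented by a bounded below complex of free modules whose $m$-th term is generated in degrees at least $s(m-i)+a$. For large $m$ this exceeds $sm/2+d$.
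\end{proof}

For a complex $Y$ and an integer $c$, let $Y^{(c)}$ be the part of $Y$ in internal degrees congruent to $c$. It is a complex of $B$-modules. Define
$$T_cY={\rm Cone}\big(Y^{(c)}\lot_B\Lambda\to Y\big),$$
where the derived tensor product is computed by the bar resolution. Then $T_c$ is an exact functor on complexes, it preserves quasi-isomorphisms, and there is a natural map $Y\to T_cY$. The following properties are immediate. The complex $(T_cY)^{(c)}$ is acyclic. If $Y^{(c)}$ is acyclic, then $Y\to T_cY$ is a quasi-isomorphism. If $a\equiv c$, then $T_c(\Lambda\la a\ra)$ is acyclic.

\begin{lemma}\label{res0}
For every $m$, the homology of $T_1Y_m$ lies in internal degrees divisible by $s$.
\end{lemma}
\begin{proof}
The complexes $T_1\KK$ and $T_1Y_m$ have filtrations that are finite in each internal degree, with factors of the form $T_1\KK_i[i]$. The complex $T_1\KK_{2j+1}$ is acyclic, and $T_1\KK_{2j}$ is a direct sum of copies of $(T_1\Lambda)\la sj\ra$. So it is enough to prove the assertion for $T_1\Lambda$.

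Suppose that $T_1\Lambda$ has homology in an internal degree $e\not\equiv0$, and take the least such $e$. For $i>0$ the complex $T_1\KK_i$ is acyclic in degree $e$. Therefore $T_1\KK$ has nonzero homology in degree $e$. This contradicts $T_1\KK\cong T_1\kk=\kk$.
\end{proof}

Let $\XX_c$ be the thick subcategory of $\Sg$ generated by the modules $\kk\la a\ra$ with $a\equiv c$.

\begin{lemma}\label{orth}
$\Hom_\Sg(\XX_a,\XX_b)=0$ unless $b\equiv a$ or $b\equiv a+1$.
\end{lemma}
\begin{proof}
It is enough to show that every morphism $\kk\la a\ra[i]\to\kk$ in $\Sg$ vanishes when $a\not\equiv0$ and $a+1\not\equiv0$. By Lemma \ref{steep}, if a morphism $\kk\to Y$ has a perfect cone, then $\iota_m$ factors through it for large $m$. So our morphism has the form $\iota_m^{-1}g$ for some $g:\kk\la a\ra[i]\to Y_m$ in $\DD$.

Let $\nu:Y_m\to T_1Y_m$ be the natural map. Since $\KK\to T_1\KK$ is a quasi-isomorphism, there is a triangle
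$$T_1\KK_{<m}\longrightarrow\kk\xrightarrow{\ \nu\iota_m\ }T_1Y_m\longrightarrow T_1\KK_{<m}[1].$$
Lemma \ref{steep} and the definition of $T_1$ give $\Hom_\DD(T_1\KK_{<m},Y_l)=0$ for large $l$. Hence $\iota_l=\theta\nu\iota_m$ for some $\theta:T_1Y_m\to Y_l$. It follows that $\theta\nu:Y_m\to Y_l$ is invertible in $\Sg$. So it suffices to prove that $\nu g=0$.

The terms of the resolution $\KK\la a\ra$ of $\kk\la a\ra$ are generated in degrees congruent to $a$ or $a+1$. By Lemma \ref{res0}, each complex of degree preserving maps $\Hom(\KK_{<p}\la a\ra,T_1Y_m)$ is acyclic. These complexes form a tower of surjections, so their limit $\Hom(\KK\la a\ra,T_1Y_m)$ is acyclic too. Thus $\nu g=0$.
\end{proof}

\begin{lemma}\label{gen}
The subcategories $\XX_1,\dots,\XX_{s-1}$ generate $\Sg$ as a thick subcategory.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the thick subcategory that they generate. It is stable under $\la\pm s\ra$, so it is enough to show that $\kk\in\mathcal T$. Consider the triangle $\kk\lot_B\Lambda\to\kk\to T_0\kk$. By Lemma \ref{steep}, $\iota_m$ factors through $T_0\kk$ for large $m$. The homology of $Y_m$ lies in homological degree $m$. Hence $\iota_m$ also factors through the truncation $C$ of $T_0\kk$ that keeps the homology in homological degrees at most $m$.

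The total homology of $C$ is finite dimensional, and it vanishes in internal degrees divisible by $s$. So $C\in\mathcal T$. Since $\iota_m$ is invertible in $\Sg$, the object $\kk$ is a direct summand of $C$.
\end{proof}

\begin{prop}\label{power}
Put $u=t^s$. There is an isomorphism of $\ZZ[u^{\pm1}]$-modules
$$\ZZ[t^{\pm1}]/(\HH_\Lambda)\cong K_0(\XX_1)^{\oplus(s-1)}.$$
\end{prop}
\begin{proof}
Put $\YY_1=\XX_1$. For $2\le a\le s-1$, let $\YY_a$ consist of the objects $Z$ that fit into a triangle $X\to Z\to Y$ with $X\in\XX_a$ and $Y\in\YY_{a-1}$. We show by induction that $\YY_a$ is a thick subcategory.

Lemma \ref{orth} gives $\Hom_\Sg(\XX_a,\YY_{a-1})=0$. Hence $\YY_a$ is triangulated and the triangle above is functorial in $Z$. Suppose that $Z=Z'\oplus Z''$. The corresponding idempotent induces an idempotent of $X$, which splits. So $X\to Z$ is a direct sum of morphisms $X'\to Z'$ and $X''\to Z''$ with $X',X''\in\XX_a$. Their cones are summands of $Y$, and therefore lie in $\YY_{a-1}$. Thus $Z',Z''\in\YY_a$.

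By Lemma \ref{gen}, $\YY_{s-1}=\Sg$. So $\XX_1,\dots,\XX_{s-1}$ form a semiorthogonal decomposition of $\Sg$, and $K_0(\Sg)=\bigoplus_{a=1}^{s-1}K_0(\XX_a)$. Each summand is stable under $u^{\pm1}$. The functor $\la1\ra$ is an equivalence $\XX_a\to\XX_{a+1}$ that commutes with $\la s\ra$. It remains to apply \eqref{K0}.
\end{proof}

\section{Finite dimensional $s$-Koszul algebras}

\begin{theorem}\label{fd}
Let $\Lambda$ be a finite dimensional $s$-Koszul algebra with $n$ generators, where $s\ge3$. Then there are polynomials $\alpha,\beta\in\ZZ[u]$ of the same degree $q$, with $\alpha(0)=1$ and $\beta(0)=n$, such that
$$\HH_{\Lambda^{(s,k)}}=\alpha^{s-1-k}\beta^k\qquad(0\le k\le s-1)$$
and such that $\alpha$ and $\beta$ generate the unit ideal of $\ZZ[u^{\pm1}]$. The top degree of $\Lambda$ is $(s-1)(sq+1)$. In particular, $\Lambda$ is truncated if $\Lambda_{s^2-1}=0$.
\end{theorem}
\begin{proof}
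We first show that $F_0,\dots,F_{s-1}$ generate the unit ideal of $\ZZ[u^{\pm1}]$. Suppose that they lie in a maximal ideal with residue field $E$. The ring $\ZZ[t^{\pm1}]$ is free of rank $s$ over $\ZZ[u^{\pm1}]$. The element $\HH_\Lambda=\sum_kt^kF_k(u)$ becomes zero after tensoring with $E$. So
$$\dim_E\Big(E\ot_{\ZZ[u^{\pm1}]}\ZZ[t^{\pm1}]/(\HH_\Lambda)\Big)=s.$$
By Proposition \ref{power} this dimension is divisible by $s-1$. This is impossible for $s\ge3$.

Write $\vp=F_1/F_0=\beta/\alpha$, where $\alpha$ and $\beta$ have no common nonunit factor in $\ZZ[u]$. Lemma \ref{geom} gives $F_{s-1}\alpha^{s-1}=F_0\beta^{s-1}$. So $F_0=g\alpha^{s-1}$ for some $g\in\ZZ[u]$, and then $F_k=g\alpha^{s-1-k}\beta^k$ for all $k$. Since $F_0(0)=1$, we may change the signs of $\alpha$ and $\beta$ so that $\alpha(0)=g(0)=1$. Then $\beta(0)=n$. By the first paragraph, $g$ is a unit of $\ZZ[u^{\pm1}]$, so $g=1$. For the same reason $\alpha$ and $\beta$ generate the unit ideal.

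We have $\Lambda_m\ne0$ exactly for $0\le m\le d$. Hence the number
$$\deg F_0-\deg F_{s-1}=(s-1)(\deg\alpha-\deg\beta)$$
is $0$ or $1$. So $\deg\alpha=\deg\beta=q$, and $d=s(s-1)q+s-1$. If $\Lambda_{s^2-1}=0$, then $q=0$ and $d=s-1$.
\end{proof}

\begin{theorem}\label{selfinj}
For a finite dimensional $s$-Koszul algebra $\Lambda$ with $s\ge3$, the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda\cong\kk[x]/(x^s)$.
\item $\Lambda$ is self-injective.
\item $\dim\Lambda_m=\dim\Lambda_{d-m}$ for all $m$.
\item $\Ext^*_\Lambda(\kk,\kk)$ is left or right noetherian.
\item $\Ext^*_\Lambda(\kk,\kk)$ has subexponential growth.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\kk[x]/(x^s)$ is self-injective, and its $\Ext$-algebra is $\kk[y,z]/(y^2)$. So $1\Rightarrow2$ and $1\Rightarrow4$. If $\Lambda$ is self-injective, then it is isomorphic to a shift of its graded dual, so $2\Rightarrow3$. The implication $4\Rightarrow5$ follows from \cite{SZ}.

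Note that $\vp(1)=F_1(1)/F_0(1)$ is a positive number. We claim that each of the conditions 3 and 5 implies $\vp(1)=1$.

Assume 3. By Theorem \ref{fd}, $d\equiv s-1$ modulo $s$, so $F_{s-1}(1)=F_0(1)$. Hence $\vp(1)^{s-1}=1$, and $\vp(1)=1$.

Assume 5. The even part of $\Ext^*_\Lambda(\kk,\kk)$ has Hilbert series $\HH_A$. Lemma \ref{geom} and Theorem \ref{fd} give
$$\HH_A=\frac{\alpha}{\alpha^s-u\beta^s}.$$
The denominator has larger degree than the numerator, so $\HH_A$ is not a polynomial. Its coefficients are nonnegative integers of subexponential growth, so its radius of convergence is $1$. By Pringsheim's theorem it has a pole at $u=1$. Hence $\alpha(1)^s=\beta(1)^s$. Since $\alpha(1)^{s-1}=F_0(1)\ne0$, we get $\vp(1)^s=1$, and again $\vp(1)=1$.

Now let $\vp(1)=1$, so that $\alpha(1)=\beta(1)$. These two integers generate the unit ideal of $\ZZ$ by Theorem \ref{fd}. So $\alpha(1)=\pm1$, and $\dim B=\alpha(1)^{s-1}=1$. Thus $\Lambda$ is truncated. Then $\vp=n$, so $n=1$.
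\end{proof}

Recall that $\Lambda$ is {\it distributive} if, for every $m$, the subspaces $V^{\ot i}\ot R\ot V^{\ot j}$ with $i+s+j=m$ generate a distributive lattice in $V^{\ot m}$. Under this additional hypothesis we get a complete answer by a direct argument.

\begin{theorem}\label{distr}
A finite dimensional distributive $s$-Koszul algebra with $s\ge3$ is truncated.
\end{theorem}
\begin{proof}
For $0\le i\le s-2$, let $S_i\subset V\ot V$ be the smallest subspace such that $R\subset V^{\ot i}\ot S_i\ot V^{\ot(s-2-i)}$. In the Koszul complex of left modules, the differential vanishes on $\Lambda_d\ot R$. Hence the map $\Lambda_{d-1}\ot W_{s+1}\to\Lambda_d\ot R$ is surjective. Since $W_{s+1}\subset R\ot V$, its image lies in $\Lambda_d\ot V^{\ot i}\ot S_{i+1}\ot V^{\ot(s-2-i)}$ for $i\le s-3$. So $S_i\subset S_{i+1}$. The Koszul complex of right modules gives the opposite inclusion. Thus all the $S_i$ are equal to one subspace $S$.

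Suppose that a nonzero linear form $\xi$ on $V\ot V$ vanishes on $S$. Any $s\ge3$ consecutive factors of $V^{\ot2m}=(V\ot V)^{\ot m}$ contain one of the $m$ pairs. So $\xi^{\ot m}$ defines a nonzero form on $\Lambda_{2m}$ for every $m$, which is impossible. Therefore $S=V\ot V$.

Now work in $U=V^{\ot(d+s+1)}$. Let $R_j\subset U$ be the subspace obtained by placing $R$ in the $s$ factors that end at position $d+j$. Let $I=\sum_{j\le0}R_j$, so that $U/I=\Lambda_d\ot V^{\ot(s+1)}$. Berger's extra condition \cite[Proposition 2.3]{B2} says that
$$R_i\cap R_j\subset R_l\qquad\text{for }i\le l\le j\le i+s-1.$$
Since $\Lambda_{d+1}=0$, we have $I+R_1=U$. Distributivity gives
$$R_s=R_s\cap(I+R_1)\subset I+(R_1\cap R_s)\subset I+R_2.$$
The image of $R_2$ in $U/I$ has the form $X\ot V^{\ot(s-1)}$ with $X\subset\Lambda_d\ot V\ot V$. The image of $R_s$ is $\Lambda_d\ot R\ot V$. So the last inclusion implies $\Lambda_d\ot S\subset X$, and hence $I+R_2=U$. Using distributivity again, we get
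$$R_{s+1}=R_{s+1}\cap(I+R_2)\subset I+(R_2\cap R_{s+1})\subset I+R_s.$$
Modulo $I$ this says that $V\ot R\subset R\ot V$. Then $\Lambda_{s+1}=\Lambda_s\ot V$, so $\delta=0$. By Lemma \ref{ineq}(2), $\eta$ is $0$ or $1$. Since $\Lambda$ is not free, $\eta=0$.
\end{proof}

\section{Examples and applications}

\subparagraph{Example 1, sharpness of Theorem \ref{growth}.} Let $n\ge2$, and fix two letters $x\ne y$ in a basis of $V$. Let $R$ be spanned by the words of length $s$ that do not contain $xy$. Consider a word of length at most $2s-1$ whose first and last factors of length $s$ lie in $R$. It does not contain $xy$, so all its factors of length $s$ lie in $R$. By Berger's criterion for monomial algebras \cite[Proposition 4.1]{B2}, $\Lambda$ is $s$-Koszul. It is not truncated. Its global dimension is infinite, because $x^m\in W_m$ for all $m$.

We have $\lambda^s\le\dim\Lambda_s\le(s-1)n^{s-2}$. So the bound $\lambda^s\ge n^{s-2}/(8s^2)$ is optimal up to a factor of at most $8s^3$.

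A nonzero word of length $j(s-1)+1$ is covered by $j$ factors of length $s$, with consecutive factors sharing one letter. Each of them contains $xy$, and these $j$ occurrences are disjoint. Counting such words gives $\lambda^{s-1}\le(s-1)n^{s-3}$. If $s\le4\log n+1$, then $\lambda/n\le e^{1/e}e^{-1/2}<0.9$. So the constant $25$ in Theorem \ref{growth} cannot be replaced by $4$.

For $s=3$, every nonzero word has the form $a(xy)^jb$, where each of $a$ and $b$ is a letter or is empty. So $\Lambda$ has linear growth, and Corollary \ref{noeth} does not extend to $s=3$ for any $n\ge2$.

\subparagraph{Example 2, a series excluded by Theorem \ref{fd}.} Let $s=3$, $\alpha=1+2u$ and $\beta=2+u$. The formula of Theorem \ref{fd} gives the polynomial
$$1+2t+4t^2+4t^3+5t^4+4t^5+4t^6+2t^7+t^8.$$
It satisfies the identity \eqref{euler} with
$$\HH_A=\frac{1+2u}{(1-u)^2(1-u^2)},\qquad\HH_M=\frac{2+u}{(1-u)^2(1-u^2)},$$
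and both series have positive integer coefficients. However, $\alpha(1)=\beta(1)=3$. So no $3$-Koszul algebra over any field has this Hilbert series.

\subparagraph{Example 3, Hopf algebras.} Finite dimensional Hopf algebras and finite dimensional Nichols algebras are self-injective. By Theorem \ref{selfinj}, if such an algebra is connected graded and $s$-Koszul with $s\ge3$, then it is $\kk[x]/(x^s)$. So exterior algebras and quantum exterior algebras on two or more generators have no self-injective $s$-Koszul analogue.

\medskip

It remains open whether every finite dimensional connected $s$-Koszul algebra with $s\ge3$ is truncated. By the results above, a counterexample would satisfy $s<\max(s_0,25\log n)$ and would have top degree at least $s^2-1$. It would be neither self-injective nor distributive, and its $\Ext$-algebra would grow exponentially.

\begin{thebibliography}{99}

\bibitem{B} R. Berger, {\it Koszulity for nonquadratic algebras}, J. Algebra 239 (2001), 705--734.

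\bibitem{B2} R. Berger, {\it Gerasimov's theorem and $N$-Koszul algebras}, J. London Math. Soc. 79 (2009), 631--648; arXiv:0801.3383.

\bibitem{Ch} X.-W. Chen, {\it The singularity category of an algebra with radical square zero}, Doc. Math. 16 (2011), 921--936.

\bibitem{CL} Z. Chen, S. Liu, {\it A note on $N$-Koszul algebras of finite global dimension}, arXiv:2608.20832.

\bibitem{GS} E. S. Golod, I. R. Shafarevich, {\it On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{GMMZ} E. L. Green, E. N. Marcos, R. Mart\'inez-Villa, P. Zhang, {\it $D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004), 141--162.

\bibitem{IKM} O. Iyama, K. Kato, J. Miyachi, {\it Derived categories of $N$-complexes}, J. London Math. Soc. 96 (2017), 687--716.

\bibitem{K1} A. Kabbaj, {\it Where are the $N$-Koszul algebras of finite global dimension?}, Proc. Amer. Math. Soc. 153 (2025), 1013--1024.

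\bibitem{K2} A. Kabbaj, {\it On the existence of $N$-Koszul Artin--Schelter regular algebras}, arXiv:2612.29778.

\bibitem{KV} B. Keller, D. Vossieck, {\it Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 225--228.

\bibitem{MV} E. Marcos, Y. Volkov, {\it $s$-homogeneous algebras via $s$-homogeneous triples}, arXiv:1711.10664.

\bibitem{MV2} E. Marcos, Y. Volkov, {\it Homogeneous triples for homogeneous algebras with two relations}, arXiv:1812.05453.

\bibitem{N} S. Nakamura, {\it $N$-Koszul algebras of finite global dimension for $N\ge3$}, arXiv:2608.20567.

\bibitem{PP} A. Polishchuk, L. Positselski, {\it Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{SZ} D. R. Stephenson, J. J. Zhang, {\it Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\end{thebibliography}
\end{document}
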